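# A short proof of the Wan–Davis limit theorem for the distance covariance of residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan and Davis found the limit law of the auto-distance covariance of the residuals of a fitted time series model. We prove it in three short steps, using dominated convergence, the scalar ergodic theorem and the scalar martingale central limit theorem. The original proof uses integrability conditions that its statement omits. We state these conditions, show that the theorem is false without them, and determine exactly which weight measures are admissible.

## 1. Known results and what is new

Distance covariance is due to Feuerverger (1993) and Székely, Rizzo and Bakirov (2007), and its lagged version to Zhou (2012). Rémillard (2009) observed that its limit law can change when innovations are replaced by residuals. Davis, Matsui, Mikosch and Wan (2018) found the limit for autoregressions. Wan and Davis (2019, Theorem 3.1), cited below as WD, found it for general causal and invertible models. All references to WD are to the arXiv version; I have not checked the journal version.

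To my knowledge, theirs is the only proof in this generality. It uses:

- a functional limit theorem on compact frequency sets, imported from Davis et al. (2018);
- a uniform ergodic theorem;
- a truncation of the frequency domain;
- a six-term decomposition to bound the tail of the statistic;
- a separate tail bound for the limit.

There are related results for kernel statistics. Wang, Li and Zhu (2018) treat the residuals of two series by expanding the statistic into several V-statistics, assuming three derivatives of the residual map. Li, Xu and Zhou (2026) study a lagged statistic through degenerate U-statistics and extend it to residuals.

**What is new.**

1. The proof in Section 3 needs none of the five ingredients above and no U-statistic theory. It differentiates one scalar average at a fixed frequency and then integrates by dominated convergence. No result on distance covariance is quoted, not even for iid data.
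2. The conclusion is stronger: we obtain a linear expansion and weak convergence in $L^2(\mu)$. One of the two initial-value conditions of WD is not used.
3. Read literally, WD's statement is false, so it cannot be proved verbatim. We prove it under the conditions that their proof uses tacitly, for both finite and infinite weights. Section 4, which is not part of the proof, shows that none of these conditions can be deleted.

The general techniques are classical. Hilbert-space limit theorems are used for such statistics by, among others, Escanciano (2006) and Diz-Castro, Febrero-Bande and González-Manteiga (2026). Linearizing in an estimated parameter inside a squared $L^2$ norm goes back at least to de Wet and Randles (1987). Replacing tightness by domination is in the spirit of Cremers and Kadelka (1986). The centring in (5) below also appears in WD.

## 2. The theorem

Let $(Z_j)_{j\in\mathbb Z}$ be iid with mean zero, finite variance and characteristic function $\varphi$. The model is causal and invertible:
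$$X_j=g(Z_{-\infty:j};\beta_0),\qquad Z_j=Z_j(\beta_0),\quad\text{where } Z_j(\beta):=\eta(X_{-\infty:j};\beta),\quad \beta\in\mathbb R^d .$$
Thus $X$ and $Z$ generate the same filtration $(\mathcal F_j)$. Given an estimator $\hat\beta$, the residuals and their errors are
$$\hat Z_j=\eta(\dots,0,0,X_1,\dots,X_j;\hat\beta),\qquad \delta_j=\hat Z_j-Z_j .$$

WD make the following assumptions on the model and on a weight measure $\mu$ on $\mathbb R^2$.

- **(M1)** $Q_n:=\sqrt n(\hat\beta-\beta_0)=n^{-1/2}\sum_{j=1}^n m_j+o_p(1)$, where $m_j=m(Z_{-\infty:j})$, $E[m_j\mid\mathcal F_{j-1}]=0$ and $E|m_0|^2<\infty$.
- **(M2)** $Z_j(\beta)$ is continuously differentiable, and $L_j:=\nabla Z_j(\beta_0)$ satisfies $E|L_0|^2<\infty$.
- **(M3)** $\sum_{j=1}^n|\hat Z_j-Z_j(\hat\beta)|^k=o_p(\sqrt n)$ for $k=1,2$.
- **(W)** $\int\big[(1\wedge s^2)(1\wedge t^2)+(s^2+t^2)\mathbf 1\{|s|\wedge|t|>1\}\big]\,d\mu<\infty$.

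**The statistic.** Fix a lag $h\ge1$ and put $N=n-h$. For complex sequences write
$$\langle a\rangle=\frac1N\sum_{j=1}^N a_j,\qquad \operatorname{cov}(a,b)=\langle ab\rangle-\langle a\rangle\langle b\rangle .$$
Let $a_j=e^{isZ_j}$ and $b_j=e^{itZ_{j+h}}$, and define $\hat a_j,\hat b_j$ in the same way from $\hat Z$. Put
$$C_n(s,t)=\operatorname{cov}(a,b),\qquad \hat C_n(s,t)=\operatorname{cov}(\hat a,\hat b),\qquad \hat T_h=\|\hat C_n\|^2,$$
where $\|\cdot\|$ is the norm of $L^2(\mu)$. These functions and their limits vanish when $st=0$, so we discard any mass on the axes. Under (W), $\mu$ is then $\sigma$-finite and $L^2(\mu)$ is separable.

WD divide by $N$ in their computing formula but by $n$ in their definition. The latter choice replaces $\hat C_n$ by
$$\tfrac Nn\,\hat C_n+\tfrac{Nh}{n^2}\langle\hat a\rangle\langle\hat b\rangle ,$$
a change of at most $2h/n$. For finite $\mu$, which WD assume in their Section 2, all our results therefore hold with either divisor. For infinite $\mu$ we use $N$. With $n$, the statistic is $+\infty$ whenever every neighbourhood of the origin has infinite mass.

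**The limit.** Define the following functions of $(s,t)$:
$$\Psi(x,y)=(e^{isx}-\varphi(s))(e^{ity}-\varphi(t)),\qquad \Gamma=it\,E\big[(e^{isZ_0}-\varphi(s))\,e^{itZ_h}L_h\big].$$
Regard $H=L^2(\mu)\times\mathbb R^d$ as a real Hilbert space, and put
$$Y_j=\big(\Psi(Z_{j-h},Z_j),\,m_j\big).$$
Step 3 below shows that $E\|Y_0\|_H^2<\infty$. Hence there is a centred Gaussian element $Y=(G,Q)$ of $H$ with the covariance of $Y_0$. In WD's notation, $G=G_h$ and $Q^T\Gamma=\xi_h$.

We also need a local envelope condition.

- **(E)** For some $\varepsilon>0$, the variable $M_j:=\sup_{0<|u|\le\varepsilon}|Z_j(\beta_0+u)-Z_j|/|u|$ has finite mean.

**Theorem.** *Assume (M1), (M2), (M3) for $k=1$, and (E). Assume that $\int w\,d\mu<\infty$, where either*

**(a)** $w=s^2+t^2$, *or*

**(b)** $w=s^2(1\wedge t^2)+t^2(1\wedge s^2)$, *and in addition*
$$\sum_{j=1}^N\big(|\delta_j\hat Z_{j+h}|+|Z_j\delta_{j+h}|\big)=O_p(\sqrt n).\tag{1}$$

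*Then, in $L^2(\mu)$,*
$$\sqrt n\,\hat C_n=\frac1{\sqrt n}\sum_{j=1}^n\big[\Psi(Z_{j-h},Z_j)+m_j^T\Gamma\big]+o_p(1)\ \xrightarrow{d}\ G+Q^T\Gamma.\tag{2}$$
*In particular, $n\hat T_h\xrightarrow{d}\|G_h+\xi_h\|^2$.*

**Relation to WD's hypotheses.** Each condition that is absent from their statement corresponds to a step in their proof.

- Their Proposition A.1 applies a uniform ergodic theorem to $\nabla Z_j(\beta)$ at random points near $\beta_0$. The usual hypothesis for this is $E\sup_{|\beta-\beta_0|\le\varepsilon}|\nabla Z_0(\beta)|<\infty$, which implies (E).
- Their Proposition A.2 integrates the bounds $\min(s^2,s^2t^2)\,O_p(1)$ and $\min(t^2,s^2t^2)\,O_p(1)$. The sum of these two minima is exactly the $w$ of case (b). Condition (1) is what justifies the factors $O_p(1)$.

Suppose that $\mu=\mu_1\otimes\mu_2$ and that both factors charge $\{|x|>1\}$. Then (W) says precisely that both factors have finite second moments. So (W) implies the integrability in (b), and for finite $\mu$ it is equivalent to (a). This includes WD's Gaussian weight.

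By Cauchy–Schwarz, (1) holds whenever $\sum_{j\le n}\delta_j^2=O_p(1)$. This is so if $EM_0^2<\infty$ and $\sum_{j\le n}|\hat Z_j-Z_j(\hat\beta)|^2=O_p(1)$.

## 3. Proof

Besides Birkhoff's ergodic theorem, we use the following theorem of Billingsley (1961) and Ibragimov (1963).

> If $(y_j)$ is a real, stationary, ergodic martingale difference sequence with $Ey_0^2<\infty$, then $n^{-1/2}\sum_{j=1}^ny_j\xrightarrow{d}N(0,Ey_0^2)$.

The stationary sequences below are functions of shifts of $(Z_j)$, so they are ergodic.

We record three facts. Since $|e^{isx}-\varphi(s)|\le\min\{2,\,|s|(|x|+E|Z_0|)\}$,
$$|e^{isx}-\varphi(s)|\le c\,(1+|x|)(1\wedge|s|).\tag{3}$$
When $|\hat\beta-\beta_0|\le\varepsilon$, we have $|\delta_j|\le|\hat Z_j-Z_j(\hat\beta)|+|\hat\beta-\beta_0|M_j$. So (M1), (M3) and (E) give
$$\sum_{j=1}^n|\delta_j|=O_p(\sqrt n).\tag{4}$$
Finally, subtracting constants does not change a covariance, so
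$$C_n=\langle\Psi(Z_j,Z_{j+h})\rangle-\langle a-\varphi(s)\rangle\langle b-\varphi(t)\rangle,\tag{5}$$
and likewise with hats.

Put $D_n=\sqrt n(\hat C_n-C_n)$ and $R_n=D_n-Q_n^T\Gamma$.

### Step 1. For each fixed $(s,t)$, $R_n(s,t)\to0$ in probability.

The two centred means in (5) are $O_p(n^{-1/2})$ by Chebyshev's inequality. By (4), so are their hatted versions. Hence both products of means are $O_p(1/n)$.

Let $F_j(\beta)=\Psi(Z_j(\beta),Z_{j+h}(\beta))$. Since $\Psi$ is Lipschitz, (M3) gives
$$D_n=\sqrt n\,\langle F_j(\hat\beta)-F_j(\beta_0)\rangle+o_p(1).$$
The gradient of $F_j$ at $\beta_0$ is
$$\dot F_j=is\,a_j(b_j-\varphi(t))L_j+it\,(a_j-\varphi(s))\,b_jL_{j+h}.$$
The first term has mean zero, because $b_j$ is independent of $\mathcal F_j$. The second has mean $\Gamma$. By the ergodic theorem, $\langle\dot F_j\rangle\to\Gamma$.

To control the linearization error, let
$$\rho_j(r)=\sup_{0<|u|\le r}\frac{|F_j(\beta_0+u)-F_j(\beta_0)-u^T\dot F_j|}{|u|}.$$
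This tends to $0$ as $r\downarrow0$, and for $r\le\varepsilon$ it is at most $c_{s,t}(M_j+M_{j+h})$. Hence $E\rho_0(r)\to0$. With probability tending to one, $|\hat\beta-\beta_0|\le n^{-1/4}$, and then
$$\big|\sqrt n\,\langle F_j(\hat\beta)-F_j(\beta_0)\rangle-Q_n^T\langle\dot F_j\rangle\big|\le|Q_n|\,\langle\rho_j(n^{-1/4})\rangle .$$
The right side is $o_p(1)$ by Markov's inequality, since $Q_n=O_p(1)$.

### Step 2. $\|R_n\|\to0$ in probability.

By bilinearity,
$$D_n=\sqrt n\operatorname{cov}(\hat a-a,\hat b)+\sqrt n\operatorname{cov}(a,\hat b-b).$$
In modulus, the two terms are at most $2|s|\sqrt n\langle|\delta_j|\rangle$ and $2|t|\sqrt n\langle|\delta_{j+h}|\rangle$ respectively.

In case (b) we use a second bound as well. Replace $\hat b$ by $\hat b-1$ in the first covariance, and $a$ by $a-1$ in the second. This bounds the two terms by
$$|st|\sqrt n\big(\langle|\delta_j\hat Z_{j+h}|\rangle+\langle|\delta_j|\rangle\langle|\hat Z_{j+h}|\rangle\big)
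\quad\text{and}\quad
|st|\sqrt n\big(\langle|Z_j\delta_{j+h}|\rangle+\langle|Z_j|\rangle\langle|\delta_{j+h}|\rangle\big).$$

All the random coefficients are $O_p(1)$, by (4) and, in case (b), by (1). Also $|\Gamma|\le c|t|(1\wedge|s|)$, by (3), (M2) and Cauchy–Schwarz. In both cases, therefore,
$$|R_n|^2\le K_nw,\qquad\text{where $K_n=O_p(1)$ does not depend on }(s,t).$$

For each constant $K$, Step 1 and dominated convergence give
$$E\int\min(|R_n|^2,Kw)\,d\mu\to0 .$$
On the event $\{K_n\le K\}$ the integral equals $\|R_n\|^2$. Since $K_n=O_p(1)$ and $K$ is arbitrary, $\|R_n\|=o_p(1)$.

### Step 3. The central limit theorem.

Since $(1\wedge s^2)(1\wedge t^2)$ is $\mu$-integrable, (3) gives $\|\Psi(x,y)\|\le c(1+|x|)(1+|y|)$. Hence
$$E\|\Psi(Z_0,Z_0)\|<\infty,\qquad E\|\Psi(Z_0,Z_1)\|^2<\infty .$$

The product of means in (5) equals $N^{-2}\sum_{j=1}^N\sum_{k=h+1}^n\Psi(Z_j,Z_k)$. The terms with $j=k$ have total expected norm $O(N)$. Two terms with $j\ne k$ are orthogonal in $L^2(P\otimes\mu)$ unless they have the same unordered pair of indices, so their sum has mean squared norm $O(N^2)$. The product of means therefore has norm $O_p(1/N)$.

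The sequence $(Y_j)$ is a stationary, ergodic, square-integrable martingale difference sequence in $H$. Put $S_n=n^{-1/2}\sum_{j=1}^nY_j$, so that $E\|S_n\|_H^2=E\|Y_0\|_H^2$. By (5) and (M1),
$$(\sqrt n\,C_n,\;Q_n)=S_n+o_p(1).$$

Let $\Pi_k$ be the projection onto the first $k$ vectors of an orthonormal basis of $H$. The scalar central limit theorem and the Cramér–Wold device give $\Pi_kS_n\xrightarrow{d}\Pi_kY$. Martingale differences are orthogonal, so for every $n$,
$$E\|S_n-\Pi_kS_n\|_H^2=E\|Y_0-\Pi_kY_0\|_H^2=E\|Y-\Pi_kY\|_H^2=:e_k^2,$$
and $e_k\to0$. For any bounded 1-Lipschitz $f$ and any $k$, it follows that $\limsup_n|Ef(S_n)-Ef(Y)|\le2e_k$. Thus $S_n\xrightarrow{d}Y=(G,Q)$.

Since $\sqrt n\,\hat C_n=\sqrt n\,C_n+Q_n^T\Gamma+R_n$, this proves (2). ∎

## 4. The tacit conditions cannot be deleted

Both examples below satisfy (M1)–(M3) and (W) with a finite weight. In both, $h=1$, $\beta_0=0$, $X_j=Z_j$ and $L_j=0$. The estimator $\hat\beta$ is the sample mean, set to $0$ if it falls outside $(-1,1)$. Condition (M3) holds because $\hat Z_j-Z_j(\hat\beta)$ is bounded for $j=1$ and zero for $j\ge2$.

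### Example 1. Condition (E) is needed, even for a Gaussian weight.

Let $P(Z_0=2^k)=P(Z_0=-2^k)$ be proportional to $8^{-k}$ for $k\ge0$. Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ near $1$, and zero outside $[2/3,3/2]$. Consider the model
$$X_j=Z_j+f(\beta,X_{j-1}),\qquad f(\beta,x)=\psi\big(x/\log(1/|\beta|)\big),\qquad f(0,x)=0 .$$
The function $f$ vanishes near each point $(0,x)$, so it is smooth and $L_j=0$. The model is causal for all $|\beta|<1$, because $Z_j\le-1$ forces $X_{j+1}=Z_{j+1}$.

Take $n=\lceil\exp(2^{k+1})\rceil$ with $k\to\infty$. Then $\log(1/|\hat\beta|)=2^k+O_p(1)$. So, with probability tending to one,
$$\hat Z_j=V_j:=Z_j-\mathbf 1\{Z_{j-1}=2^k\}\qquad(2\le j\le n).$$
Put $p=P(Z_0=2^k)\asymp(\log n)^{-3}$. By independence,
$$\gamma:=Ee^{isV_0+itV_1}-Ee^{isV_0}\,Ee^{itV_1}
=p\,(1-p+pe^{-is})\,\varphi(t)\,(e^{-it}-1)\,(e^{is2^k}-\varphi(s)).$$
The last factor has modulus at least $1-|\varphi(s)|$, so $\|\gamma\|\ge cp$ for some $c>0$.

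Averages of bounded 2-dependent variables have variance $O(1/n)$, uniformly in $s,t,k$. Hence $\|\hat C_n-\gamma\|=O_p(n^{-1/2})$, and $n\hat T_1\to\infty$ in probability along this subsequence. The asserted limit $\|G\|^2$ is finite.

### Example 2. Condition (W) is too weak, even when (E) and (1) hold.

Let $Z_j=\pm1$ with equal probabilities, and consider $X_j=\beta^2X_{j-1}+Z_j$. Conditions (E) and (1) clearly hold. Let $\mu$ put mass $k^{-3/2}$ at $(1,2\pi k)$ for each $k\ge1$. On the support of $\mu$ we have $G=0$ and $\Gamma=0$, so the asserted limit is $0$.

Put $\theta=\hat\beta^2$. For $t=2\pi k$ we have $\hat b_j=\cos(t\theta)-iZ_j\sin(t\theta)$, and so
$$\hat C_n(1,t)=-i\sin(t\theta)\operatorname{cov}(e^{i\hat Z_j},Z_j).$$
The covariance on the right tends to $i\sin1$. Summing over $1/(8\theta)\le k\le1/(4\theta)$ gives $n\hat T_1\ge c\,n|\hat\beta|$ with probability tending to one. Hence $n\hat T_1\to\infty$ in probability.

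### The exact class of weights

Among weights satisfying (W), case (a) covers every weight for which (M1)–(M3) and (E) imply the conclusion. In particular, (1) cannot be deleted from case (b). The model used to show this is artificial, but the hypotheses allow it.

**Proposition.** *Let $\mu$ satisfy (W) and have no mass on the axes, and suppose $\int(s^2+t^2)\,d\mu=\infty$. Then there are a model and an estimator satisfying (M1)–(M3) and (E), with $\Gamma=0$, for which $n\hat T_h$ is not bounded in probability.*

*Proof.* Let $X_j=Z_j$ have a symmetric law with finite variance that is concentrated on the nonzero rationals and charges each of them. Suppose first that $\int s^2d\mu=\infty$. Then
$$J(y):=\|\partial_1\Psi(1,y)\|^2=\int s^2|e^{ity}-\varphi(t)|^2\,d\mu$$
is unbounded on the nonzero rationals. Otherwise Fatou's lemma would bound $J$ on $\mathbb R$. Averaging over $y\in[0,T]$ and letting $T\to\infty$ would then give $\int s^2(1+|\varphi(t)|^2)\,d\mu<\infty$, again by Fatou's lemma.

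*Choice of perturbations.* Put $n_0=h$. Given $n_{k-1}$, choose a nonzero rational $y$ and a compact set $A$ disjoint from the axes such that $\int_A|\partial_1\Psi(1,y)|^2d\mu>k^4$. Let $p=P(Z_0=1,Z_h=y)$, and set
$$\delta_j=\frac{\mathbf 1\{Z_j=1,\ Z_{j+h}=y\}}{kp\sqrt n}\quad\text{for }n_{k-1}<j\le n-h,$$
with $\delta_j=0$ otherwise. Form $D_n$ from $\hat Z_j=Z_j+\delta_j$.

As $n\to\infty$, we have $n^{-1/2}\sum\delta_j\to1/k$. By (5), Taylor's formula and the ergodic theorem, for each $(s,t)$,
$$D_n=\sqrt n\,\big\langle\delta_j\,\partial_1\Psi(Z_j,Z_{j+h})+\delta_{j+h}\,\partial_2\Psi(Z_j,Z_{j+h})\big\rangle+o_p(1)\ \xrightarrow{p}\ k^{-1}\partial_1\Psi(1,y).$$
The second summand has mean zero because $Z_j$ enters it only through a centred factor. The argument of Step 2 upgrades this to convergence in $L^2(\mu|_A)$.

We can therefore fix $n=n_k>n_{k-1}$ and a finite set $B_k$ of samples $(Z_1,\dots,Z_n)$, of probability greater than $1-1/k$, on which
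$$\|D_n\|>k,\qquad \sum\delta_j\le2\sqrt n/k,\qquad \max_j\delta_j\le1.\tag{6}$$
If instead $\int t^2d\mu=\infty$, the same construction works with $\partial_2\Psi(y,1)$ and the event $\{Z_{j-h}=y,\ Z_j=1\}$.

*Realization as residuals.* Give the samples in $B_k$ distinct labels in $I_k=(1/(n_k+1),1/n_k)$. Let $\hat\beta$ be the label when $n=n_k$ and the sample lies in $B_k$, and let $\hat\beta=0$ otherwise. Then (M1) holds with $\beta_0=0$ and $m=0$.

For $n_{k-1}<j\le n_k$, choose a smooth function $f_j$, compactly supported in $I_k$, whose value at each label is the $\delta_j$ of that sample. Put $f_j=0$ for $0\le j\le h$. Define $\eta(x_{-\infty:0};\beta)=x_0+f_j(\beta)$ if $x_{-j}$ is the most recent zero entry, and $\eta=x_0$ if there is no zero entry.

Almost surely $Z_j(\beta)=Z_j$ for all $\beta$, so (M2) and (E) hold and $\Gamma=0$. The residuals are $Z_j+\delta_j$ when $n=n_k$ and the sample lies in $B_k$, and $Z_j$ otherwise. So (6) gives (M3) and shows that $\|D_n\|$ is not bounded in probability. On the other hand, $\sqrt n\|C_n\|=O_p(1)$ by Step 3, whose treatment of $C_n$ needs only (W). Hence $n\hat T_h$ is not bounded in probability. ∎
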